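\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,xspace,framed,tikz}

\newcommand{\ER}{\ensuremath{\exists\mathbb{R}}\xspace}
\newcommand{\etrinv}{\textup{ETR-INV}\xspace}
\newcommand{\DGP}{\textsc{Graph in Polygon}\xspace}
\newcommand{\PDE}{\textsc{Partial Drawing Extensibility}\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\para}[1]{\medskip\noindent{\bf #1}}

\title{One Tile Suffices: The Hardness of Drawing a Graph
in a Polygonal Region}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{One Tile Suffices}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Lubiw, Miltzow and Mondal showed that it is \ER-complete to decide whether a
planar graph has a planar straight-line drawing inside a given polygonal
region, when some vertices are fixed on the boundary. We give a short proof
of their theorem, with explicit coordinates. The graph is a rectangular
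array of copies of one tile, with a column for each variable and a row for
each equation. The equations are encoded only by the positions of small
square holes. The proof needs no planar version of the source problem, no
layout algorithm, and no gadgets for turning or splitting wires.
\end{abstract}

\section{Introduction}

A planar graph is easy to draw with straight edges if the whole plane is
available. By a theorem of Tutte~\cite{Tutte}, a 3-connected planar graph
remains easy to draw if its outer face is prescribed as a convex polygon.
Obstacles change the picture. Lubiw, Miltzow and Mondal~\cite{LMM18,LMM22}
proved that drawing a graph in a polygon with holes, the \DGP problem, is as
hard as solving systems of polynomial equations over the reals.

In this paper we give a simpler proof of that result. We begin by recalling
the complexity class and the earlier proof.

\para{Existential Theory of the Reals.}
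A problem belongs to \ER if it reduces in polynomial time to deciding whether
a Boolean combination of polynomial equations and inequalities with integer
coefficients has a real solution. The compendium~\cite{Compendium} surveys
the class. We use two results about it. The first is that a problem lies in
\ER if its yes-instances have certificates, consisting of polynomially many
real numbers, that a real RAM can verify in polynomial time~\cite{EHM}. The
second is the hardness of \etrinv, stated below.

\para{Planar Graph Drawing.}
Patrignani~\cite{Patrignani} proved NP-hardness of the related problem \PDE,
in which a straight-line drawing of a subgraph has to be completed. Andreola
et al.~\cite{Andreola} recently extended this to biconnected subgraphs.

The only \ER-hardness proof for \DGP that we know of is that of Lubiw et al.
It also underlies the work of Meijer et al.~\cite{Devil} on a two-player
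version. As presented in~\cite{LMM18}, it has three stages. First, \etrinv is
reduced to a system of inequalities with a planar incidence graph. Second,
geometric gadgets are designed for variables, copying, splitting, turning,
addition and inversion. Third, a rectilinear drawing of the incidence graph
is computed, and the gadgets are fitted along it.

\subsection{Our Contributions}

We use the problem definition of~\cite{LMM18}.

\begin{framed}
\noindent{\bf \DGP}

\noindent{\bf Input:} A planar graph $G$, a polygonal region $R$, and a
prescribed point on the boundary of $R$ for each of some \emph{fixed}
vertices of $G$.

\noindent{\bf Question:} Can the other vertices be placed so that the
straight-line drawing of $G$ is planar and contained in $R$?
\end{framed}

The region may have holes. It is closed, so the drawing may touch the
boundary or run along it. If $G$ comes with a combinatorial embedding, that
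is, a cyclic order of the edges at each vertex, then the drawing must have
that embedding.

\begin{theorem}\label{thm:main}
\DGP is \ER-complete, both for abstract graphs and for graphs with a
combinatorial embedding. This holds even if all input coordinates are
integers and $R$ is a rectangle with disjoint, congruent, axis-parallel
square holes.
\end{theorem}

The first sentence is the main theorem of~\cite{LMM18}. The second comes for
free from our construction. We start from the same problem as Lubiw et al.

\begin{definition}[\etrinv]
An instance is a list of equations in real variables, each of the form $x=1$,
$x+y=z$ or $xy=1$. The question is whether there is a solution with all
variables in $[1/2,2]$.
\end{definition}

Abrahamsen, Adamaszek and Miltzow~\cite{AAM} proved that \etrinv is
\ER-complete. No planarity or other structure is assumed.

Our idea is to lay out the system as a matrix. Each column carries a
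variable, and each row carries a running sum. Where they meet, a \emph{tile}
lets the variable through and adds a multiple of it to the sum. The multiple
is set by the positions of three pairs of holes, and a crossing is just the
multiple zero. Another position of the same holes makes the tile multiply.
The tile consists of four mirror images of a tree with four edges, and its
correctness rests on a single identity, equation~\eqref{eq:identity}. Thus the
first and third stages of the earlier proof disappear, and the second shrinks
to one tile.

Several ingredients are borrowed. Variables as vertices on segments, corners
of holes as inequalities, and copying along two paths all come
from~\cite{LMM18}. In its linear setting, our \emph{fork} is a variant of the
addition gadget of~\cite{AAM,LMM18}. Crossing two values by way of their sum
is an idea of Dobbins, Kleist, Miltzow and Rz\k{a}\.{z}ewski~\cite{DKMR},
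adapted to inequalities in~\cite{LMM18}. Keeping every solution close to one
known configuration is a technique used for linkages~\cite{Abel}, also on a
grid of cells, and for packing~\cite{AMS}. What we add is the tile and the
matrix layout that it permits.

\section{\ER-completeness}\label{sec:main}

This section proves Theorem~\ref{thm:main}. For membership, the certificate
is the list of vertex coordinates. A real RAM checks planarity and the cyclic
orders directly. To check that an edge lies in $R$, it cuts the edge where it
meets the boundary and tests the midpoint of each piece.

For hardness, we describe a drawing whose vertices may move slightly, subject
to simple rules. We show that holes can enforce the rules, and then that the
rules can express \etrinv. We write $(X,Y)$ for coordinates in the plane and
measure distances in the maximum norm. Let $\delta=1/100$.

\para{The array.}
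In the rectangle $[0,12]\times[0,8]$, take the vertices
\[
C=(0,0),\quad E=(12,0),\quad N=(0,4),\quad K=(4,8),\quad U=(6,6)
\]
and the edges $UC$, $UE$, $UN$ and $NK$. The three edges at $U$ form a
\emph{fork}. Reflecting this quadrant in both axes gives the \emph{tile} of
Figure~\ref{fig:tile}. We write $W=(-12,0)$ and $S=(0,-4)$ for the images of
$E$ and $N$.

Place translates of the tile side by side in a rectangular array, and
identify coinciding vertices. Neighbors in a row share one vertex, which is
$E$ of the left tile and $W$ of the right tile. Neighbors in a column share
two copies of $K$. The result is a plane graph $H$ whose edges have slopes
$\pm1$ and $\pm1/3$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.39]
\draw[dotted] (-12,-8) rectangle (12,8);
\foreach \sx in {1,-1}{\foreach \sy in {1,-1}{
 \begin{scope}[xscale=\sx,yscale=\sy]
  \fill[gray] (3,5) rectangle +(-.5*\sy,.5*\sy);
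  \fill[gray] (5,5) rectangle +(.5*\sy,-.5*\sy);
  \fill[gray] (7,5) rectangle +(-.5*\sy,-.5*\sy);
  \fill[gray] (2,6) rectangle +(-.5*\sy,.5*\sy);
  \draw[thick] (0,0)--(6,6)--(12,0) (6,6)--(0,4)--(4,8);
  \foreach \px/\py in {0/0,12/0,0/4,4/8}{
   \draw[green!60!black,very thick] (\px-.8,\py)--(\px+.8,\py);
   \fill (\px,\py) circle (.2);}
  \filldraw[fill=white] (6,6) circle (.25);
 \end{scope}}}
\node[right] at (.8,0) {$C\,(w)$};
\node[left] at (11.2,0) {$E\,(r)$};
\node[right] at (-11.2,0) {$W\,(\ell)$};
\node[below] at (0,3.9) {$N\,(t)$};
\node[above] at (0,-3.9) {$S\,(s)$};
\node[above] at (4,8.1) {$K$};
\node[above right] at (6,6) {$U$};
\end{tikzpicture}
\caption{The linear tile with coefficient $0$. Hubs are white. Sliders are
black, with their values in parentheses. Each gray square touches an edge at
its peg and blocks one side. Squares and ranges of motion are exaggerated.}
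\label{fig:tile}
\end{figure}

\para{Encoding variables.}
Each vertex $v$ of $H$ may move within a \emph{box}. The copies of $U$ are
called \emph{hubs} and have the box $v+[-\delta,\delta]^2$. All other
vertices are \emph{sliders}. A slider has the box $v+(I\times\{0\})$, where
its \emph{range} $I\subseteq[-\delta,\delta]$ is a closed interval, possibly
a single point. The range is $[-\delta,\delta]$ unless we say otherwise. The
\emph{value} of a slider is its displacement to the right.

\para{Pegs.}
Each edge of $H$ has a \emph{peg}, which is a point of the edge that stays put
when the vertices move. It also has a label, \emph{left} or \emph{right}. A
moved edge \emph{obeys} the label right if it meets the horizontal line
through its peg at the peg or to the right of it, and similarly for left. A
\emph{placement} of $H$ puts every vertex in its box so that every edge obeys
its label.

The labels are the same in all tiles. In the upper right and lower left
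quadrants, the edge at $C$ is labeled left and the other three edges are
labeled right. In the other two quadrants the labels are the opposite.

The pegs are symmetric about the horizontal axis of the tile. Each copy of
$NK$ has its peg at its midpoint, and the upper left fork has its three pegs
at height $5$. For the upper right fork there are two options.
\begin{itemize}
\item In a \emph{linear tile} with coefficient $c\in[-1,1]$, the three pegs
are at height $4(5-c)/(4-c)$. This height lies in $[24/5,16/3]$ and equals
$5$ for $c=0$.
\item In a \emph{product tile}, the three pegs are the midpoints of their
edges.
\end{itemize}

\para{The region.}
One hole enforces a label, and four holes enforce a box.

\begin{lemma}\label{lem:region}
Given an array of tiles with ranges, we can construct an instance $(G,R)$ of
\DGP with $H\subseteq G$ whose solutions, restricted to $H$, are exactly the
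placements of $H$. All solutions have the same combinatorial embedding, which
is known in advance.
\end{lemma}

\begin{proof}
Attach to every vertex of $H$ four pendant edges of length $1$, called
\emph{whiskers}, pointing right, left, up and down. This gives the graph $G$
and a plane drawing $\Gamma$ of it. The \emph{site} of an edge is its peg or,
for a whisker, its tip.

In $\Gamma$, every vertex and every peg has distance at least $1/4$ from each
edge not containing it. For vertices, this holds because they are integer
points and every edge lies on a line $\alpha X+\beta Y=\gamma$ with integer
coefficients and $|\alpha|+|\beta|\le4$. For pegs, inspect one quadrant. The
closest case is the peg of $UC$ at height $16/3$, which has distance $1/3$
from $UN$.

Let $R$ be a large rectangle with one hole for each edge of $G$. Every hole
is an open axis-parallel square of side $1/10$, placed as follows.
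\begin{itemize}
\item For an edge of $H$, the hole has a corner at the peg. It lies entirely
to the left of the line of the edge if the label is right, and entirely to
the right of it otherwise.
\item Let $v=(p,q)$ have the box $[X_1,X_2]\times[Y_1,Y_2]$. Fix the tips of
its whiskers at $(p+1,Y_1)$, $(p-1,Y_2)$, $(X_1,q+1)$ and $(X_2,q-1)$. Make
these points the midpoints of the top, bottom, right and left side,
respectively, of their holes.
\end{itemize}
Each hole lies within distance $0.11$ of its site, and sites are at least
$1/4$ apart. So the holes have disjoint closures. We make three observations.

(i) The four whiskers of $v$ avoid their own holes if and only if the position
of $v$ satisfies $Y\ge Y_1$, $Y\le Y_2$, $X\ge X_1$ and $X\le X_2$, that is,
if and only if $v$ is in its box. Hence, in a solution as in a placement,
every vertex of $G$ is within $\delta$ of its position in $\Gamma$. Assume
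this from now on.

(ii) No edge meets the hole of another edge, because $0.11+\delta<1/4$. If we
move the vertices linearly from $\Gamma$ to their new positions, then no
vertex ever meets a non-incident edge, because $2\delta<1/4$. So the drawing
is planar and has the embedding of $\Gamma$.

(iii) An edge of $H$ avoids its own hole if and only if it obeys its label. By
symmetry, let it have positive slope and the label right, so that the peg is
the lower right corner of the hole. The moved edge still has positive slope,
and it reaches the height of the peg within distance $4\delta<1/10$ of the
peg. If it does so strictly to the left of the peg, it enters the hole through
the bottom side. Otherwise it misses the hole.

Together these observations prove the lemma.\qed
\end{proof}

\para{Fork gadget.}
Consider the upper right fork of a tile. Put $(\kappa,\mu)=(5-c,0)$ for a
linear tile and $(\kappa,\mu)=(1,1/3)$ for a product tile, and define
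\[
F(t,w,r)=\bigl(\kappa+\mu(w-r)\bigr)\,t+r-2w .
\]

\begin{lemma}\label{lem:fork}
Let $N,C,E$ have values $t,w,r\in[-\delta,\delta]$.
\begin{enumerate}
\item[(a)] Let $U$ be in its box. If the three edges of the fork obey their
labels, then $F(t,w,r)\ge0$. If they obey the opposite labels, then
$F(t,w,r)\le0$.
\item[(b)] If $F(t,w,r)=0$ and $|w|,|r|\le\delta/2$, then $U$ can be put in
its box so that all three edges pass through their pegs.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ be the height of the pegs of $UC$ and $UE$, and let $h'$ be the height
of the peg of $UN$. Put $U$ at $(6+\xi,6+\eta)$ and let $\rho=(6+\eta-h)/h$,
which is positive when $U$ is in its box. For $V\in\{C,E,N\}$, let $g_V$ be
the horizontal offset of $U$ from the line through the moved slider $V$ and
the peg of $UV$. The edge $UV$ passes to the right of, through, or to the left
of its peg according as $g_V$ is positive, zero or negative. The three lines
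are
\[
X=Y-w\,\tfrac{Y-h}{h},\qquad X=12-Y-r\,\tfrac{Y-h}{h},\qquad
X=3Y-12-t\,\tfrac{Y-h'}{h'-4},
\]
and therefore
\[
g_C=\xi-\eta+w\rho,\qquad g_E=\xi+\eta+r\rho,\qquad
g_N=\xi-3\eta+t\,\tfrac{6+\eta-h'}{h'-4}.
\]
The last fraction equals $\kappa\rho+2\mu\eta$. Indeed, in a linear tile
$h'=h$ and $h/(h-4)=\kappa$. In a product tile $h=3$ and $h'=5$, and both
expressions equal $1+\eta$. Substituting gives
\begin{equation}\label{eq:identity}
g_N+(1-\mu t)\,g_E-(2-\mu t)\,g_C\;=\;\rho\,F(t,w,r).
\end{equation}
The labels say that $g_N\ge0$, $g_E\ge0$ and $g_C\le0$, and the opposite
labels say the reverse. Since $|\mu t|<1$, this proves (a).

For (b), let $\lambda=(6-h)/(2h-w+r)$ and take $\xi=-\lambda(w+r)$ and
$\eta=\lambda(w-r)$. Since $3\le h<6$, we have $0<\lambda<1$, so $U$ is in its
box. Moreover $\rho=2\lambda$, which gives $g_C=g_E=0$. Then $g_N=0$
by~\eqref{eq:identity}.\qed
\end{proof}

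\para{Tile gadget.}
A fork gives only an inequality, but the four inequalities of a tile force
each other to be tight. Let $\ell,r,t$ be the values of $W,E,N$. The
\emph{equation of the tile} is
\begin{align}
r&=\ell+ct &&\text{for a linear tile,}\label{eq:linear}\\
t\,(\ell-2r+5t)&=6\,(\ell-r+4t) &&\text{for a product tile.}\label{eq:product}
\end{align}

\begin{lemma}\label{lem:tile}
In every placement, each tile satisfies its equation, and $t$ is constant
along each column. Conversely, suppose that the sliders $W,E,N$ of all tiles
are given values with these two properties, within their ranges and of
absolute value at most $\delta/6$. If all other sliders have range
$[-\delta,\delta]$, then these values extend to a placement.
\end{lemma}

\begin{proof}
Let $w$ and $s$ be the values of $C$ and $S$. We apply
Lemma~\ref{lem:fork}(a) to each fork after reflecting it into the upper right
quadrant. Reflection in the horizontal axis preserves values and labels.
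Reflection in the vertical axis negates values and exchanges left and right.
The left forks have $(\kappa,\mu)=(5,0)$. So the left and right forks give,
respectively,
\[
5t\le 2w-\ell\le 5s
\qquad\text{and}\qquad
F(s,w,r)\le0\le F(t,w,r).
\]
The first chain implies $t\le s$. The second implies $s\le t$, because
$\kappa+\mu(w-r)>0$. Hence all four inequalities are tight:
\begin{equation}\label{eq:tight}
s=t,\qquad w=(\ell+5t)/2,\qquad F(t,w,r)=0 .
\end{equation}
With this $w$, the condition $F(t,w,r)=0$ is precisely \eqref{eq:linear}
or~\eqref{eq:product}.

Now let $s'$ be the value of $S$ in the tile above, and let $k$ and $k'$ be
the values of the right and left shared copies of $K$. The four edges at these
copies have their pegs at their midpoints, so their labels say
\[
t+k\ge0\ge s'+k\qquad\text{and}\qquad t+k'\le0\le s'+k' .
\]
Thus $s'=t$, and $t$ is constant along the column.

For the converse, define $s$ and $w$ by~\eqref{eq:tight} in each tile, and
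give every copy of $K$ the value $-t$ of its column. Then $|w|\le\delta/2$,
and Lemma~\ref{lem:fork}(b) places all four hubs. Every edge now passes
through its peg, and so obeys its label.\qed
\end{proof}

\para{Putting it all together.}
Take an instance of \etrinv and scale its variables by $\eps=10^{-5}$. They
now range over $[\eps/2,2\eps]$, and the equations read $x=\eps$, $x+y=z$ and
$xy=\eps^2$. Replace each equation $xy=\eps^2$ by the following three, where
$a$ and $b$ are new variables:
\begin{gather}
a-2b+5y=x,\qquad 6\,(a-b+4y)=\eps^2,\label{eq:aux}\\
y\,(a-2b+5y)=6\,(a-b+4y).\label{eq:quad}
\end{gather}
The equations~\eqref{eq:aux} hold if and only if $a=\eps^2/3-x-3y$ and
$b=\eps^2/6-x+y$. Given these, \eqref{eq:quad} says $xy=\eps^2$. So the new
system $\Phi$ is solvable if and only if the given instance is. In any
solution of $\Phi$, all variables have absolute value at most $8\eps$. Collect
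terms in each linear equation and divide it by $24$. It then has the form
$\sum_j c_jx_j=d$, where $|d|\le\eps$, all $|c_j|\le1$, and at most four of
the $c_j$ are nonzero.

Build an array with one column for each variable of $\Phi$. From left to
right, we put first all variables $a$, then the original variables, and then
all variables~$b$. In the column of an original variable, the sliders $N$ have
range $[\eps/2,2\eps]$. There is one row for each equation, and the leftmost
slider of each row has range~$\{0\}$.
\begin{itemize}
\item The row of $\sum_j c_jx_j=d$ has a linear tile with coefficient $c_j$ in
column $x_j$. Its rightmost slider has range $\{d\}$.
\item The row of an equation~\eqref{eq:quad} has a product tile in column $y$.
Its other tiles are linear, with coefficient $1$ in column $a$, coefficient
$-1$ in column $b$, and coefficient $0$ elsewhere. Its rightmost slider has
range $\{0\}$.
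\end{itemize}

Suppose that there is a placement. By Lemma~\ref{lem:tile}, we can give each
variable the value $t$ of its column. In a row of the first kind,
summing~\eqref{eq:linear} yields $\sum_j c_jx_j=d$. In a row of the second
kind, \eqref{eq:linear} shows that the product tile has $\ell=a$ and $r=b$, so
its equation~\eqref{eq:product} is~\eqref{eq:quad}. Hence $\Phi$ is solvable.

Conversely, take a solution of $\Phi$. Give each slider $N$ the value of the
variable of its column. In a row of the first kind, give the sliders $W$ and
$E$ the partial sums of $\sum_j c_jx_j$. In a row of the second kind, give
them the values $0$, then $a$, then $b$, then $0$, changing at the columns
$a$, $y$ and $b$. All these values lie in their ranges, satisfy the equations
of the tiles, and have absolute value at most $32\eps<\delta/6$. By
Lemma~\ref{lem:tile} they extend to a placement.

By Lemma~\ref{lem:region}, the instance $(G,R)$ therefore has a solution if
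and only if the \etrinv instance does. This remains true when the embedding
of $\Gamma$ is prescribed. The number of tiles is at most quadratic in the
size of the input. The coefficients and the endpoints of the ranges come from
a fixed finite set of rationals, so scaling by an absolute constant makes all
coordinates integers. The reduction thus takes polynomial time, and
Theorem~\ref{thm:main} is proved.\qed

\section{Vertex Coordinates}

An array with $m$ rows and $n$ columns gives integer input coordinates of
magnitude $O(m+n)$. So the problem stays \ER-hard when coordinates are written
in unary.

The construction also recovers the result of~\cite{LMM18} that an integer
instance can force irrational coordinates. Apply it to the system $x+x=y$,
$xy=1$, whose only solution in $[1/2,2]^2$ has $y=\sqrt2$. The resulting graph
can be drawn in its region. In every such drawing, the sliders $N$ of column
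$y$ have the value $\eps\sqrt2$, and hence an irrational first coordinate.

\section{Conclusion and Open Questions}

The hardness of \DGP already appears for a periodic graph among equal square
obstacles. Two questions raised in~\cite{LMM18} are not settled by our method.

\smallskip\noindent{\bf 1.}
We use one hole for every edge. How hard is the problem when the region has no
holes?

\smallskip\noindent{\bf 2.}
A tile obtains its equation from weak inequalities, so edges must be allowed
to touch holes. Is \PDE, where touching is forbidden, also \ER-hard?

\end{document}
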